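\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\sd}{\mathrm{sd}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fe}{\mathfrak e}
\newcommand{\ff}{\mathfrak f}

\title{Density of Self-Dual Automorphic Representations\\ of Galois Type over Function Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count the $n$-dimensional Artin representations of a global function field $F$ by conductor. This amounts to counting the automorphic representations of $GL_n(\mathbb A_F)$ of Galois type as the level grows. Assume that the characteristic exceeds $2n+1$ and that the constant field is large in terms of $n$. We prove asymptotic formulas with explicit constants: the number of representations of conductor at most $x$ has order $x^2(\log x)^{n-1}$, and the number of self-dual ones has order $x^{3/2}(\log x)^{\lfloor n/2\rfloor-1}$. For these fields, this answers Rohrlich's question on the density of self-dual Artin representations in every dimension, with no restriction on the image or on the ramification. We also count the cuspidal representations separately, and we prove bounds that hold at each individual level.
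\end{abstract}

\section{Introduction}

Weyl's Law counts cusp forms of a fixed level as the Laplacian eigenvalue grows. In this aspect the self-dual forms on $GL_n(\mathbb{A_Q})$ were counted by Kala \cite{kala}. He found that they have density zero for $n\geq 3$, and that for even $n$ most of them are symplectic.

Rohrlich \cite{roh} asked the corresponding question for Galois representations: do the self-dual ones have density zero among the Artin representations of dimension $n$, ordered by conductor? Over $\mathbb Q$ he proved this for $n\le 2$, and conditionally for $n=3$. We know of no unconditional answer for any $n\geq 4$. On the automorphic side, the question concerns a single eigenvalue and a growing level. Kala ends his introduction by posing the problem of finding asymptotics in that regime. The trace formula does not isolate the representations in question.

In this paper we solve the problem over function fields with large constant field. Let $F$ be a global function field with constant field $\mathbb F_q$, characteristic $p$, genus $g$, class number $h$ and zeta function $\zeta(s)$. By Lafforgue's theorem \cite{laf}, every irreducible Artin representation of $F$ corresponds to a cuspidal automorphic representation, which is then said to be \emph{of Galois type}. Twisting by characters of $\mathrm{Gal}(\bar{\mathbb F}_q/\mathbb F_q)$ does not change the conductor. To get finite numbers we therefore count \emph{classes}, two Artin representations being in the same class if they become isomorphic over $F\bar{\mathbb F}_q$.

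Let $\vartheta_n(b)$ be the number of $n$-dimensional classes whose conductor has degree at most $b$. Let $\vartheta_n^{\sd}(b)$ be the number of those that contain a self-dual representation. Our main result is as follows.

\begin{theorem}\label{main}
Let $n=2m+e\geq 2$ with $e\in\{0,1\}$. There is a number $q_0(n)$ such that, for every $F$ with $p>2n+1$ and $q\geq q_0(n)$,
\begin{align*}
\vartheta_n(b)&\sim \frac{\gamma^n}{(1-q^{-2})\,n!\,(n-1)!}\; b^{n-1}q^{2b} &&(b\to\infty),\\
\vartheta_n^{\sd}(2R)&\sim \frac{\xi^{e}\beta^m}{(1-q^{-3})\,m!\,(m-1)!}\; R^{m-1}q^{3R} &&(R\to\infty).
\end{align*}
Here $b$ and $R$ are integers, and
$$\gamma=\frac{h^2q^{1-g}}{(q-1)^2\zeta(2)^2},\qquad
\beta=\frac{h\,\zeta(2)}{(q-1)\,\zeta(3)^2},\qquad
\xi=\sum_{\eta}q^{-\frac32\deg\ff(\eta)},$$
where $\eta$ runs over the self-dual one-dimensional classes and $\ff(\eta)$ is the conductor. In particular, the self-dual classes have density zero.
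\end{theorem}

Now let $I_n(b)$ and $I_n^{\sd}(b)$ count only the classes of irreducible representations. These are the numbers of cuspidal, respectively self-dual cuspidal, representations of $GL_n(\mathbb A_F)$ of Galois type and level of degree at most $b$, up to twists by powers of $|\det|$.

\begin{theorem}\label{cusp}
Let $n\geq2$ and $\varepsilon>0$. If $p>2n+1$ and $q\geq q_0(n,\varepsilon)$, then for large $b$:

a) $I_n(b)\asymp q^{2b}$.

b) $I_n^{\sd}(b)\asymp q^{3b/2}$ if $n$ is even, and $I_n^{\sd}(b)\ll q^{(1+\varepsilon)b}$ if $n$ is odd.

c) Only $O(q^{(1+\varepsilon)b})$ of the irreducible classes are symplectic or non-monomial.
\end{theorem}

The picture is thus quite different from the eigenvalue aspect. The exponents do not grow with $n$, and it is the orthogonal representations that dominate.

One does not have to average over the level. For an effective divisor $N=\sum n_v v$, put $|N|=q^{\deg N}$ and $N^\sharp=\sum_{n_v\geq2}n_v v$.

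\begin{theorem}\label{level}
Under the hypotheses of Theorem \ref{cusp}, the following hold for every $N$.

a) There are $O(|N|^{1+\varepsilon})$ classes of dimension $n$ and conductor $N$.

b) Of these, $O(|N|^{1/2+\varepsilon})$ are self-dual.

c) Of these, $O(|N|^{\varepsilon}|N^\sharp|^{1/2})$ are irreducible and non-monomial.
\end{theorem}

Characters alone give $\gg|N|^{1-\varepsilon}$ classes of conductor dividing $N$. So the proportion of self-dual classes among those of conductor dividing $N$ tends to zero along every sequence of levels. For squarefree $N$, part c) is the analogue for $GL_n$ of the conjecture that there are $O(N^\varepsilon)$ exotic newforms of weight one and level $N$ (see \cite{serre}, \cite{duke}).

\medskip

Let us describe the proof and the earlier work on which it rests. For one fixed finite group of order prime to $p$, Grothendieck's description of the tame fundamental group bounds the number of covers with given branch points. This is how Ellenberg and Venkatesh \cite{ev} approached Malle's conjecture for large $q$. Here the image runs through infinitely many groups, of unbounded order, and the ramification may be wild. We use the theorems of Jordan and Feit--Thompson to write each irreducible representation as an induced one, in such a way that everything unbounded or wild is carried by a single Hecke character (Proposition \ref{structure}). That character is then counted by class field theory.

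The estimate for covers loses a factor $C^b$, which would destroy an asymptotic formula. We show that this loss only affects families whose exponent is smaller than the main one, or sums that converge geometrically. The main terms come from sums of characters and from sums of two-dimensional dihedral representations. To count the latter we follow Rohrlich's treatment over $\mathbb Q$ \cite{roh}, \cite{roh2}, which reduces the matter to a mean value of class numbers. Such mean values were found for $\mathbb F_q(t)$ by Hoffstein and Rosen \cite{hr}. We need a version that is uniform in the base curve, and we prove it in Section \ref{sec class}.

\medskip

These results fall short of the original problem in two ways: we prove nothing over $\mathbb Q$, and nothing for small $q$ or $p$. The self-dual representations of dimension $n$ include the standard representations of all $S_{n+1}$-extensions. The analogue of Theorem \ref{main} over $\mathbb Q$ would therefore bound the number of such fields by a power of the discriminant that is independent of $n$. The exponent in \cite{lot} is of order $(\log n)^2$.

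\section{Background}

This section fixes notation and collects the standard estimates that we use.

\subsection{Basic Definitions and Notation}

We fix $n\geq 2$ and assume throughout that $p>2n+1$. The letter $C$ denotes a constant that depends only on $n$ and may change from line to line. Implied constants may depend on $n$ and $F$. ``For large $q$'' means for $q$ larger than a bound depending only on $n$ and $\varepsilon$.

Let $K/F$ be a finite extension inside a fixed separable closure. We write $g_K$ for its genus, $h_K$ for its class number, $\mathcal C_K$ for its idele class group and $G_K$ for its absolute Galois group. Let $G_K^0\subset G_K$ be the subgroup fixing $\bar{\mathbb F}_q$. A character of finite order is \emph{constant} if it is trivial on $G_K^0$. Except in Section \ref{sec class}, degrees of divisors are taken over $\mathbb F_q$. Thus $|\fa|=q^{\deg\fa}$ is the absolute norm, and $\Nm=\Nm_{K/F}$ preserves degrees. If $\fd_{K/F}$ is the discriminant, then
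\begin{equation}\label{cond}
\ff(\Ind_K^F\sigma)=(\dim\sigma)\,\fd_{K/F}+\Nm\ff(\sigma).
\end{equation}

The \emph{class} of an Artin representation of $G_K$ is the isomorphism class of its restriction to $G_K^0$. The class of $\sigma$ determines $\ff(\sigma)$ and the class of $\Ind_K^F\sigma$. One-dimensional classes are the characters of the degree zero part of $\mathcal C_K$. A class is called irreducible, self-dual, symplectic or monomial if it contains such a representation.

\begin{lemma}\label{classes}
Every class is uniquely a sum of irreducible classes. A class that equals its dual is self-dual.
\end{lemma}

\begin{proof}
Let $\rho,\rho'$ be irreducible with $\mathrm{Hom}_{G_F^0}(\rho,\rho')\neq0$. The group $G_F$ acts on this space through a finite cyclic quotient. An eigenvector gives $\rho'\simeq\rho\otimes\omega$ with $\omega$ constant. So distinct irreducible classes have no common constituent on $G_F^0$, which proves the first claim.

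If $\rho^\vee\simeq\rho\otimes\omega$, choose a constant $\omega_1$ with $\omega_1^2=\omega$. Then $\rho\otimes\omega_1$ is self-dual. A class equal to its dual is a sum of such irreducible classes and of pairs $\rho\oplus\rho^\vee$.
\end{proof}

Lafforgue's correspondence \cite{laf} respects conductors, duals and twists. This justifies the automorphic reading of our theorems. The proofs take place entirely on the Galois side.

\subsection{Divisors and Covers}

Let $K$ have constant field $\mathbb F_Q$. By Weil's theorem its zeta function is
$$\frac{\prod_{i=1}^{2g_K}(1-\alpha_iu)}{(1-u)(1-Qu)},\qquad |\alpha_i|=Q^{1/2}.$$
Evaluating the numerator at $u=1$, and expanding the series, we get
\begin{equation}\label{weil}
h_K\leq(4Q)^{g_K},\qquad \#\{\fa\geq0: |\fa|=Q^j\}\leq 2\cdot4^{g_K}Q^j.
\end{equation}
Suppose that $[K:F]\leq n$, and put $D=\deg\fd_{K/F}$ and $Q=q^f$. The Hurwitz formula reads $f(2g_K-2)=[K:F](2g-2)+D$. Hence
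\begin{equation}\label{basic}
2fg_K\leq D+O(1),\qquad h_K\ll2^Dq^{D/2},\qquad \#\{\fa\geq0:\deg\fa=j\}\ll2^Dq^j.
\end{equation}

\begin{lemma}\label{covers}
a) Let $\Gamma$ be a finite group of order prime to $p$, and let $S$ be a set of places of $K$ of total degree $s$. At most $|\Gamma|^{2g_K+s+1}$ continuous homomorphisms $G_K\to\Gamma$ are unramified outside $S$.

b) If $\deg N=b$, there are $O(C^b)$ extensions $K/F$ of degree at most $n$ that are unramified outside $N$. There are $O((Cq)^D)$ extensions of degree at most $n$ with $\deg\fd_{K/F}=D$.
\end{lemma}

\begin{proof}
The tame fundamental group of a curve of genus $g_K$ over $\bar{\mathbb F}_q$ with at most $s$ punctures is topologically generated by $2g_K+s$ elements (\cite{sga}, XIII, 2.12). One more generator accounts for the Frobenius. This gives a). For b), apply a) to the symmetric groups of degree at most $n<p$, and sum over the possible discriminants.
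\end{proof}

\section{Induced Representations}\label{sec ind}

In this section we sort the irreducible representations into types. We then count the exceptional types at a given level and describe the characters that occur in the main self-dual type.

\subsection{Structure of the Image}

We use two theorems on a finite subgroup $G\subset GL_d(\mathbb C)$ with $d\leq n$. By Jordan's theorem, $G$ has a normal abelian subgroup of index at most $J=J(n)$. By the theorem of Feit and Thompson \cite{ft}, if $p>2n+1$, then the Sylow $p$-subgroup of $G$ is normal and abelian.

\begin{proposition}\label{structure}
Every irreducible Artin representation $\rho$ of $G_F$ of dimension at most $n$ can be written as $\Ind_K^F\sigma$, where one of the following holds:
\begin{itemize}
\item[\rm(I)] $\dim\sigma\geq2$, and the projective image of $\sigma$ has order at most $J$ and prime to $p$;
\item[\rm(II)] $\sigma=\chi$ is a character.
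\end{itemize}
If $\rho$ is self-dual, then {\rm(II)} may be replaced by the two cases
\begin{itemize}
\item[\rm(IIa)] $\chi^2=1$;
\item[\rm(IIb)] $K$ is a quadratic extension of a field $K_0\supset F$, and $\chi^\tau=\chi^{-1}$ for the nontrivial automorphism $\tau$ of $K/K_0$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $G$ be the image of $\rho$, let $A_0$ be given by Jordan's theorem, and let $P$ be the Sylow $p$-subgroup. The $p$-part of $A_0$ lies in $P$. The prime-to-$p$ part commutes with $P$, since both are normal and their orders are coprime. So $A=A_0P$ is normal and abelian, and its index is at most $J$ and prime to $p$.

Decompose the space of $\rho$ into weight spaces $V_\lambda$ for $A$. They are permuted transitively by $G_F$. Fix one of them, let $G_K$ be its stabilizer, and let $\sigma$ be the action of $G_K$ on it. Then $\rho=\Ind_K^F\sigma$. As $A$ acts on $V_\lambda$ by scalars, we are in case (I) or (II).

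Suppose that $\rho$ is self-dual and $\dim V_\lambda=1$. The invariant bilinear form pairs $V_\lambda$ perfectly with $V_{\lambda^{-1}}$, so $G_K$ acts on $V_{\lambda^{-1}}$ by $\chi^{-1}$. If $\lambda=\lambda^{-1}$, this gives (IIa). Otherwise some element of $G_F$ interchanges $\lambda$ and $\lambda^{-1}$. We then get (IIb), with $G_{K_0}$ the stabilizer of $\{\lambda,\lambda^{-1}\}$.
\end{proof}

\subsection{Representations with Small Projective Image}

\begin{proposition}\label{exceptional}
Let $\deg N=b$. The number of classes of conductor $N$ that are of type {\rm(I)} or {\rm(IIa)} is $O(C^b|N^\sharp|^{1/2})$.
\end{proposition}

\begin{proof}
Put $d=\dim\sigma$ and $\fa=\ff(\sigma)=\sum a_ww$. By \eqref{cond}, $N=d\,\fd_{K/F}+\Nm\fa$. There are $O(C^b)$ choices for $K$ by Lemma \ref{covers}. There are then at most $n^b$ choices for $\fa$, because its norm is known. Also $2g_K\leq b+O(1)$. In case (IIa), Lemma \ref{covers} leaves $O(C^b)$ choices for $\chi$, and we are done.

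Consider case (I). The group $PGL_d(\mathbb C)$ has finitely many conjugacy classes of subgroups of order at most $J$. So Lemma \ref{covers} leaves $O(C^b)$ choices for the projective representation attached to $\sigma$, up to conjugacy. Fix one of them together with a lift $\sigma_0$ of conductor $\fa$. Any other such lift is $\sigma_0\otimes\chi$. The restrictions of $\chi$ to the inertia groups determine its class up to $h_K$ possibilities. We count these restrictions at each place $w$.

If $a_w=0$, then $\chi$ is unramified at $w$.

If $0<a_w<d$, then $\sigma_0\otimes\chi$ has a nonzero vector fixed by inertia. So the restriction of $\chi^{-1}$ to inertia occurs in $\sigma_0$, and there are at most $d$ choices.

Let $a_w\geq d$. Wild inertia acts by scalars in both $\sigma_0$ and $\sigma_0\otimes\chi$, since the projective image has order prime to $p$. Each of the two is therefore either tame, or has a single break $t>0$ with $a_w=d(1+t)$. In either case it is trivial on the upper ramification groups of index greater than $a_w/d-1$. The same then holds for $\chi$, so its conductor exponent is at most $a_w/d$. This leaves at most $|w|^{a_w/d}\leq|w|^{a_w/2}$ choices.

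By \eqref{basic}, the number of classes of $\chi$ is $O(C^b|\fd_{K/F}|^{1/2}|\fa^\sharp|^{1/2})$. The divisor $d\,\fd_{K/F}+\Nm\fa^\sharp$ is at most $N$ and has no coefficient equal to $1$. Hence it is at most $N^\sharp$, and the bound follows.
\end{proof}

Every $N$ can be written as $N_1+2N_2+3N_3$ with $N^\sharp=2N_2+3N_3$. Therefore
\begin{equation}\label{sharp}
\sum_{\deg N=b}|N^\sharp|^{1/2}\ll\sum_{b_1+2b_2+3b_3=b}q^{\,b_1+2b_2+5b_3/2}\ll(b+1)q^b.
\end{equation}

\subsection{Ring Class Characters}

Let $K/K_0$ be a quadratic extension, $\pi$ the corresponding map of curves, and $\eta$ the corresponding character of $\mathcal C_{K_0}$. We put $\eta(v)=0$ at ramified places $v$. For an effective divisor $\fe=\sum e_vv$ of $K_0$, let
$$U_\fe=\prod_v(\mathcal O_v+\varpi_v^{e_v}\mathcal O_{K,v})^\times,\qquad
\mathcal R_\fe=\mathcal C_K/\mathcal C_{K_0}U_\fe.$$
The factor of $U_\fe$ at $v$ is $\mathcal O_v^\times(1+\varpi_v^{e_v}\mathcal O_{K,v})$ when $e_v\geq1$. If $v$ ramifies, with prime $\mathfrak P$ above it, this factor also equals $\mathcal O_v^\times(1+\mathfrak P^{2e_v+1})$ for every $e_v\geq0$. It follows that a character of $\mathcal C_K/\mathcal C_{K_0}$ has conductor $\pi^*\fe$, where $\fe$ is the least divisor such that the character is trivial on $U_\fe$. Moreover
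$$[U_0:U_\fe]=|\fe|\prod_{v\mid\fe}\bigl(1-\eta(v)|v|^{-1}\bigr)\leq(2q)^{\deg\fe}.$$

We have $\mathcal R_0=\Pic K/\pi^*\Pic K_0$, and the kernel of $\pi^*$ has order at most $2$. Hence $|\mathcal R_0|\leq4h_K/h_{K_0}$. If $K/K_0$ is ramified, then $\pi^*$ is injective and the two constant fields agree. An element of $K^\times$ whose divisor is a pullback then lies in $K_0^\times$, so $U_0/U_\fe$ injects into $\mathcal R_\fe$. In this case
\begin{equation}\label{ring}
|\mathcal R_\fe|=2\,\frac{h_K}{h_{K_0}}\,|\fe|\prod_{v\mid\fe}\bigl(1-\eta(v)|v|^{-1}\bigr).
\end{equation}

\begin{lemma}\label{anti}
For a character $\chi$ with $\chi^\tau=\chi^{-1}$, let $\fe(\chi)$ be the largest divisor of $K_0$ with $\pi^*\fe(\chi)\leq\ff(\chi)$. At most $8(2q)^{\deg\fe}h_K/h_{K_0}$ such characters have $\fe(\chi)=\fe$.
\end{lemma}

\begin{proof}
The character $\chi$ is trivial on norms, so its restriction to $\mathcal C_{K_0}$ is $1$ or $\eta$. Its conductor is $\tau$-invariant. The conductor exponent is therefore $e_v$ above an unramified $v$, and at most $2e_v+1$ above a ramified $v$. So two such characters with the same restriction to $\mathcal C_{K_0}$ differ by a character of $\mathcal R_\fe$.
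\end{proof}

\section{Class Numbers of Quadratic Extensions}\label{sec class}

In this section $K_0$ is any function field of odd characteristic, with genus $g_0$, class number $h_0$ and constant field $\mathbb F_Q$. We assume that $Q\geq16^8$. Degrees are taken over $\mathbb F_Q$, and implied constants are absolute.

Let $\mathcal K(r)$ be the set of quadratic extensions $K/K_0$ whose discriminant has degree $2r$. Odd degrees do not occur. Weil's theorem gives
\begin{equation}\label{trivial}
h_K/h_0\leq(1+Q^{1/2})^{2g_0+2r}\leq(4Q)^{g_0+r}\qquad(K\in\mathcal K(r)).
\end{equation}
For an effective divisor $E$, put
$$\nu(E)=\prod_{v\nmid E}(1-|v|^{-2})\prod_{v\mid E}(1-|v|^{-1})$$
if $E$ is twice a divisor, and $\nu(E)=0$ otherwise.

\begin{proposition}\label{mean}
a) There is an absolute constant $C_0$ such that, for all $r\geq0$,
$$\sum_{K\in\mathcal K(r)}h_K/h_0\leq C_0^{\,g_0+1}Q^{g_0+3r}.$$

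b) Fix $K_0$ and an effective divisor $\fb$. As $r\to\infty$,
$$\sum_{K\in\mathcal K(r)}\eta_K(\fb)\frac{h_K}{h_0}=\frac{2h_0}{Q-1}\,Q^{3r}\Bigl(\sum_{E\geq0}\frac{\nu(E+\fb)}{|E|}+o(1)\Bigr).$$
\end{proposition}

\begin{proof}
Two quadratic characters with the same conductor differ by an unramified one. So at most $2^{2g_0+1}$ fields share a discriminant. For $r\leq4g_0$, part a) now follows from \eqref{weil} and \eqref{trivial}. From here on let $r>4g_0$.

Choose representatives $M$ for the $h_0$ classes of line bundles of degree $r$. A section $s\in H^0(M^2)$ with reduced divisor defines a field $K\in\mathcal K(r)$. The field determines $M$, and it determines $s$ up to the square of a constant. So each $K$ arises from exactly $(Q-1)/2$ pairs $(M,s)$. The value $\eta_K(v)$ is the Legendre symbol of $s$ at $v$. We denote this symbol by $\eta_s(v)$ for arbitrary $s$, and extend it multiplicatively to effective divisors.

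Fix $M$, and let $\deg E\leq r/2$. By M\"obius inversion,
$$\sum_{s\text{ reduced}}\eta_s(E)=\sum_{B\geq0}\mu(B)\sum_{0\neq s\in H^0(M^2(-2B))}\eta_s(E).$$
If $\deg B\leq r/2$, then $M^2(-E-2B)$ has degree at least $r/2>2g_0$. The $Q^{2r+1-g_0}$ sections of $M^2$ are therefore equidistributed modulo $E+2B$. By \eqref{weil}, the remaining $B$ contribute at most
$$\sum_{j>r/2}2\cdot4^{g_0}Q^j\,Q^{2r-2j+1}\ll4^{g_0}Q^{3r/2+1}.$$
The same bound covers the omission of $s=0$ and the completion of the sum over $B$ in the main term. Since $g_0<r/4$, we obtain
\begin{equation}\label{charsum}
\sum_{s\text{ reduced}}\eta_s(E)=Q^{2r+1-g_0}\bigl(\nu(E)+O(4^{g_0}Q^{-r/4})\bigr).
\end{equation}

The $L$-function of $\eta_K$ is a polynomial of degree $2g_0-2+2r$ whose inverse roots have absolute value $Q^{1/2}$. Hence $h_K/h_0=Q^{g_0-1+r}L(1,\eta_K)$, and
$$L(1,\eta_K)=\sum_{\deg E\leq r/4}\frac{\eta_K(E)}{|E|}+O(4^{g_0+r}Q^{-r/8}).$$
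Let $\deg\fb\leq r/4$. We multiply by $\eta_K(\fb)$, apply \eqref{charsum} to $E+\fb$, and use $\sum_{\deg E\leq r/4}|E|^{-1}\ll(r+1)4^{g_0}$. This gives
$$\sum_{K\in\mathcal K(r)}\eta_K(\fb)\frac{h_K}{h_0}=\frac{2h_0}{Q-1}\,Q^{3r}\Bigl(\sum_{\deg E\leq r/4}\frac{\nu(E+\fb)}{|E|}+O(8^rQ^{-r/8})\Bigr).$$
The error term is $O(2^{-r})$. The series over all $E$ converges, because $E+\fb$ must be twice a divisor. This proves b). For $\fb=0$ the series is at most $1$, as $\nu(E)\leq\zeta_{K_0}(2)^{-1}$. Together with $h_0\leq(4Q)^{g_0}$, this proves a).
\end{proof}

\section{Upper Bounds}

We first treat a single level, where a loss of $C^b$ is acceptable. We then remove this loss from the main families when summing over levels.

\subsection{Proof of Theorem \ref{level}}

Let $\deg N=b$. A non-monomial irreducible class has type (I), so Proposition \ref{exceptional} bounds the number of these by $O(C^b|N^\sharp|^{1/2})$.

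For type (II) there are $O(C^b)$ choices of $K$ and of $\fa=\ff(\chi)$. There are then at most $h_K|\fa|$ classes of $\chi$. This is $O(C^b|N|)$ by \eqref{cond} and \eqref{basic}.

For type (IIb), put $D=\deg\fd_{K_0/F}$, $\delta=\deg\fd_{K/K_0}$ and $j=\deg\fe(\chi)$. By \eqref{cond},
\begin{equation}\label{degrees}
2D+\delta+2j\leq b.
\end{equation}
There are $O(C^b)$ choices of $K_0$, $K$ and $\fe(\chi)$. By Lemma \ref{anti}, \eqref{trivial} and \eqref{basic}, the number of $\chi$ is then $O(C^bq^{D/2+\delta/2+j})$, which is $O(C^b|N|^{1/2})$.

So in each dimension up to $n$ there are $O(C^b|N|)$ irreducible classes of conductor $N$, of which
\begin{equation}\label{sdlevel}
O(C^b|N|^{1/2})\ \text{ are self-dual.}
\end{equation}
The divisor $N$ is an ordered sum of $n$ effective divisors in at most $n^b$ ways. A pair $\rho\oplus\rho^\vee$ has conductor $2\ff(\rho)$. By Lemma \ref{classes}, both bounds therefore extend to all classes. Finally $C^b\leq|N|^\varepsilon$ for large $q$. \qed

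\subsection{Summing over Levels}

\begin{proposition}\label{upper}
Let $d\leq n$ and let $q$ be large. Among the irreducible classes of dimension $d$ with conductor of degree at most $b$:

a) $O((Cq)^b)$ have type {\rm(I)} or {\rm(IIa)}, or are self-dual with conductor $N=N^\sharp$;

b) the total number is $O(q^{2b})$;

c) $O(q^{3b/2})$ are self-dual.
\end{proposition}

\begin{proof}
Part a) follows from Proposition \ref{exceptional}, \eqref{sdlevel} and \eqref{sharp}.

For b) it remains to count type (II). Put $D=\deg\fd_{K/F}$. By Lemma \ref{covers} and \eqref{basic}, the number of such classes is
$$\ll\sum_{D\leq b}(Cq)^D\cdot2^Dq^{D/2}\sum_{a\leq b-D}2^Dq^{2a}\ll q^{2b}\sum_{D\geq0}(Cq^{-1/2})^D\ll q^{2b}.$$

For c) it remains to count type (IIb). We use the notation of \eqref{degrees}. There are $O((Cq)^D)$ fields $K_0$. For each of them, Proposition \ref{mean}a) and \eqref{basic} show that the sum of $h_K/h_{K_0}$ over all $K$ with a given $\delta$ is $O(C^Dq^{D/2+3\delta/2})$. There are $O(2^Dq^j)$ divisors $\fe$ of degree $j$. By Lemma \ref{anti}, the total is
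$$\ll\sum_{2D+\delta+2j\leq b}C^Dq^{3D/2+3\delta/2}(2q^2)^j
\ll q^{3b/2}\sum_{D\geq0}(Cq^{-3/2})^D\sum_{j\geq0}(2/q)^j\ll q^{3b/2}.\qedhere$$
\end{proof}

Part a) covers the non-monomial classes. It covers the self-dual classes of odd dimension, since type (IIb) has even dimension. It also covers the symplectic classes. Indeed, at a place with conductor exponent $1$, inertia acts as the sum of a nontrivial character and a trivial representation, so the determinant is not trivial. We have thus proved all the upper bounds in Theorem \ref{cusp}.

\section{Asymptotics and Lower Bounds}

We now count the two kinds of constituents that give the main terms, and then finish the proofs.

\subsection{Characters and Dihedral Representations}

\begin{lemma}\label{characters}
The number of one-dimensional classes with conductor of degree exactly $b$ is asymptotic to $\gamma q^{2b}$.
\end{lemma}

\begin{proof}
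Let $X(u)$ be the generating series of these numbers, and define $Z$ by $Z(q^{-s})=\zeta(s)$. The number of classes of conductor at most $N$ is $h\varphi(N)/(q-1)$ for $N\neq0$, and $h$ for $N=0$. Here $\varphi$ is Euler's function. Therefore
$$X(u)Z(u)=\frac h{q-1}\Bigl(\frac{Z(qu)}{Z(u)}+q-2\Bigr).$$
In the disc $|u|<q^{-1}$, the only singularity of $X$ is a simple pole at $u=q^{-2}$, which comes from $Z(qu)$. The coefficients of $Z(qu)$ are asymptotic to $hq^{1-g}q^{2b}/(q-1)$. The lemma follows.
\end{proof}

\begin{proposition}\label{dihedral}
Let $s(b)$ be the number of irreducible self-dual classes of dimension $2$ with conductor of degree exactly $b$. For large $q$ we have $s(2R)\sim\beta q^{3R}$, and $s(b)\ll(Cq)^b$ for odd $b$. All but $O((Cq)^b)$ of these classes are irreducible on $G_F^0$.
\end{proposition}

\begin{proof}
By Proposition \ref{upper}a) we need only consider type (IIb), with $K_0=F$. If $\chi$ restricts to $\eta$ on $\mathcal C_F$, then $\Ind\chi$ is symplectic. If $K/F$ is unramified, then the conductor is twice a divisor. In both cases $N=N^\sharp$, so these classes may also be discarded.

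We are left with the pairs $(K,\chi)$ in which $K/F$ is a ramified quadratic extension and $\chi$ is trivial on $\mathcal C_F$. The conductor of $\Ind\chi$ is $\fd_{K/F}+2\fe(\chi)$, which has even degree. The only constant characters of $\mathcal C_K$ that are trivial on $\mathcal C_F$ are $1$ and $\omega=(-1)^{\deg}$. So if $\chi^2$ is constant, then $\chi^4=1$. By Lemma \ref{covers} there are $O((Cq)^b)$ such pairs, and we discard them too.

For each remaining pair, the image of $G_F^0$ under $\Ind\chi$ is a dihedral group of order at least $6$, acting irreducibly. We claim that exactly four remaining pairs give the same class. Let $(K',\chi')$ be one of them. The dihedral group has a unique cyclic subgroup of index $2$. Hence $G_{K'}^0=G_K^0$, and $\chi'=\chi^{\pm1}$ on this group. If $K'\neq K$, the restriction of $\chi$ to $G_K^0$ would be invariant under both $G_K$ and $G_{K'}$, and so under $G_F$. This is impossible, since $\tau$ inverts it. So $K'=K$, and $\chi'$ is one of the four distinct characters $\chi^{\pm1}$, $\chi^{\pm1}\omega$.

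It remains to count all the pairs. By \eqref{ring} and M\"obius inversion, the number of $\chi$ with $\fe(\chi)=\fe$ is
$$2\,\frac{h_K}{h}\sum_{\fa+\fb+\fc=\fe}|\fa|\,\mu(\fb)\eta_K(\fb)\,\mu(\fc).$$
We sum this over $K\in\mathcal K(R-\deg\fe)$ and over all $\fe$ with $\deg\fe<R$, and divide by $q^{3R}$. By Lemma \ref{anti} and Proposition \ref{mean}a), the term of a given $\fe$ is $O((2q^{-2})^{\deg\fe})$, uniformly in $R$. This is summable over $\fe$, so we may apply Proposition \ref{mean}b) term by term. The limit as $R\to\infty$ is
$$\frac{4h}{q-1}\cdot\frac{\zeta(2)}{\zeta(3)}\sum_{E,\fb}\frac{\mu(\fb)\,\nu(E+\fb)}{|E|\,|\fb|^3}.$$
The last sum is an Euler product. With $x=|v|^{-1}$, its factor at $v$ is
$$(1-x^2)+(1-x)\frac{x^2}{1-x^2}-x^3(1-x)\frac{x}{1-x^2}=1-x^3.$$
So the sum equals $\zeta(3)^{-1}$ and the limit is $4\beta$. Dividing by four finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

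By Lemma \ref{classes}, a class is a multiset of irreducible classes. By Proposition \ref{upper}b), the classes with at most $n-1$ constituents contribute $O(b^{n-2}q^{2b})$ to $\vartheta_n(b)$. All the others are sums of $n$ characters. By Lemma \ref{characters}, the number of ordered $n$-tuples of characters with total conductor degree exactly $b$ is asymptotic to $\gamma^nb^{n-1}q^{2b}/(n-1)!$. Tuples with a repeated entry are negligible. We divide by $n!$ and sum over the degree, which gives the first formula.

A self-dual class is a sum of blocks, each of which is an irreducible self-dual class or a pair $\rho\oplus\rho^\vee$ of distinct irreducible classes. Call a block \emph{large} if it is irreducible of even dimension. By Proposition \ref{upper}, for large $q$ there are $O(q^{3t/2})$ large blocks and $O(q^{5t/4})$ other blocks with conductor of degree $t$. So the classes with fewer than $m$ large blocks contribute $o(R^{m-1}q^{3R})$ to $\vartheta_n^{\sd}(2R)$.

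Every other self-dual class consists of $m$ large blocks of dimension $2$, together with one self-dual character if $e=1$. By Proposition \ref{dihedral}, blocks with conductor of odd degree are negligible. The same proposition shows that the number of ordered $m$-tuples of such blocks with total degree exactly $2R$ is asymptotic to $\beta^mR^{m-1}q^{3R}/(m-1)!$. Repeated entries are again negligible. A self-dual character has conductor of even degree, and the series for $\xi$ converges. By dominated convergence, the extra character contributes the factor $\xi$. We divide by $m!$ and sum over the degree, which gives the second formula. \qed

\subsection{Proof of Theorem \ref{cusp}}

Only the lower bounds in a) and b) remain. Take $(d,\theta)=(1,2)$ for a), and $(d,\theta)=(2,3/2)$ for b). In the second case all classes below are understood to be self-dual. Write $n=jd$, and put $F_i=F\mathbb F_{q^i}$. Each $F_i$ satisfies our hypotheses.

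Apply Lemma \ref{characters} or Proposition \ref{dihedral} to $F_j$. We obtain $\gg q^{\theta b}$ classes $\sigma$ over $F_j$ of dimension $d$ that are irreducible on $G_F^0$ and satisfy $|\ff(\sigma)|\leq q^b$. The conductor of $\Ind_{F_j}^F\sigma$ has the same norm, and at most $j$ classes $\sigma$ induce the same class.

The induced representation is irreducible unless the class of $\sigma$ is invariant under $G_{F_i}$ for some proper divisor $i$ of $j$. In that case $\sigma|_{G_F^0}$ extends to an Artin representation of $G_{F_i}$, because $G_{F_i}/G_F^0\simeq\hat{\mathbb Z}$. The conductor of this extension has norm at most $q^{bi/j}\leq q^{b/2}$. By Proposition \ref{upper} for $F_i$, there are only $O(q^{\theta b/2})$ such classes. This leaves $\gg q^{\theta b}$ irreducible classes over $F$, as required. \qed

\end{document}
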